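\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\reds}{\twoheadrightarrow}
\newcommand{\wred}{\rightarrow_{\mathsf w}}
\newcommand{\ired}{\rightarrow_{\mathsf i}}
\newcommand{\ered}{\rightarrow_{\mathsf e}}
\newcommand{\full}{\rightrightarrows}
\newcommand{\cI}{\mathbf I}
\newcommand{\cJ}{\mathbf J}
\newcommand{\cK}{\mathbf K}
\newcommand{\cD}{\mathbf D}
\newcommand{\cE}{\mathbf E}
\newcommand{\obs}{\mathtt{obs}}
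\newcommand{\out}{\mathtt{out}}
\newcommand{\last}{\mathtt{arg}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\conf}[2]{\langle #1:#2\rangle}
\newcommand{\frz}[1]{\lceil #1\rceil}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\subs}[2]{\{#2/#1\}}
\newcommand{\sh}{\mathrel{\triangleright}}

\title{There Are No Hyper-Recurrent $\lambda$-Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed $\lam$-term is recurrent if each of its reducts reduces back to it, and hyper-recurrent if every closed term convertible to it is recurrent. Statman proved that combinatory logic has no hyper-recurrent term, and asked in 1993 whether the $\lam$-calculus has one (Problem~53 of the RTA list). We show that it does not: every closed $\lam$-term has a closed $\beta$-expansion to which it does not reduce.

Such an expansion cannot be computed from the term. We obtain it by reading reduction as an infinite computation with output, and bounding the limit of that computation.
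\end{abstract}

\section{Introduction}

Conversion is symmetric and reduction is not, so each $\beta$-conversion class is a directed graph. The Church--Rosser theorem describes this graph in the direction of reduction: any two of its terms have a common reduct. Less is known about the direction of expansion. A term without normal form may run through cycles, and may rebuild terms from which it was itself obtained. Here we ask whether it can rebuild \emph{all} of them.

\paragraph{Recurrence and hyper-recurrence.}
Write $\reds$ for many-step $\beta$-reduction. Following Venturini Zilli \cite{VZ}, a term $M$ is \emph{recurrent} if $M\reds N$ implies $N\reds M$. A closed term is \emph{hyper-recurrent} if every closed term convertible to it is recurrent. By the Church--Rosser theorem, this means that any two closed terms of its class reduce to each other, so that on this class reduction and conversion coincide. The restriction to closed terms is what gives the notion its content, since no term $M$ reduces to $(\lam x.M)z$ when $x$ and $z$ are fresh.

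Statman proved that there is no hyper-recurrent term in combinatory logic with weak reduction \cite{Statman91}. His question for the $\lam$-calculus is Problem~53 of the RTA list of open problems \cite{DJK}. To our knowledge it has remained open. The result for combinators does not transfer, because the translations between the two calculi do not preserve reduction graphs.

\paragraph{From reducts to limits.}
To refute the hyper-recurrence of $M$, we need a closed $N$ such that $N\reds M$ and $M\not\reds N$. The two terms are convertible, so no model separates them. Moreover, no algorithm produces $N$ from $M$ (Example~\ref{ex:diag}). We therefore consider an infinite family of candidates $GZ$, where $G$ is a fixed expansion of $\lam z.M$ and $Z$ varies, and we show that $M$ reaches only finitely many of them.

This is a statement about all reduction sequences from $M$. We handle it with standardization, phrased in terms of the \emph{asymptotic normalization} of Faggian and Guerrieri \cite{FG}. One attaches to a computation an observation which grows over time, and takes its limit as the result. If the steps outside a strategy can be postponed (\emph{factorization}) and leave the observation unchanged (\emph{neutrality}), then the strategy loses nothing at the limit. In our case a computation outputs $Z$ when it meets $GZ$. Standardization reduces the question to the outputs of one weak head reduction sequence.

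\paragraph{On the choice of the observation.}
With the obvious choices of $G$, this sequence can output every closed term (Example~\ref{ex:generator}). We choose instead a $G$ which \emph{inspects all of its own code} before it releases $\lam z.M$. This gives a second neutrality property: the steps spent in evaluating a normalizable piece of code contribute no output of their own. Now suppose that $M$ reaches one candidate. That candidate consists of three normal forms and lies on a cycle. Up to the neutral steps, its weak head reduction is then periodic, and so it has finitely many outputs.

\paragraph{Content and contributions.}
Sect.~\ref{sec:examples} shows why the direct attempts fail, and Sect.~\ref{sec:background} recalls the results we use. In Sect.~\ref{sec:seal} we define the term $G$, which we call the \emph{seal} of $M$. In Sect.~\ref{sec:output} we apply the method of \cite{FG} to the observation that $G$ determines. Sect.~\ref{sec:finite} bounds the limit and proves our main result (Thm.~\ref{thm:main}):
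\begin{quote}
\emph{For every closed $M$ there is a closed $G$ such that $GZ\reds M$ for all $Z$, whereas $M\reds GZ$ for only finitely many closed normal forms $Z$.}
\end{quote}
This answers Statman's question in the negative. It also implies that no finite set of terms generates all the closed terms of a conversion class by reduction (Cor.~\ref{cor:generate}). Two syntactic lemmas, and the claims made in the examples, are proved in the Appendix.

\subsection{Three examples of reduction cycles}\label{sec:examples}

We write $\cI=\lam x.x$ and $\cK=\lam xy.x$.

\begin{example}[A recurrent term]
The term $\Omega=(\lam x.xx)(\lam x.xx)$ is its own only reduct, so it is recurrent. It is not hyper-recurrent, because $\cI\Omega\to\Omega$ and $\Omega\not\reds\cI\Omega$.
\end{example}

One may hope that $\cI M$, or a more elaborate expansion built from $M$, works for every $M$. Self-reference excludes this.

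\begin{example}[No computable witness]\label{ex:diag}
For every computable map $f$ from closed terms to closed terms, there is a closed $M$ such that $M\reds f(M)$. This is a form of Kleene's second recursion theorem.
\end{example}

The next attempt is to use the infinite family $\cK MP$, expecting that a single term cannot place every $P$ in the same position. This fails too.

\begin{example}[A uniform generator]\label{ex:generator}
There is a closed term $U$ such that $U\reds\cK UP$ for \emph{every} closed term $P$. Since $\cK UP\reds U$, all these terms reduce to each other.
\end{example}

\section{Weak Head Reduction and Limits}\label{sec:background}

\subsection{Basics in $\lam$-calculus}

We refer to \cite{Bar} for the untyped $\lam$-calculus. Terms are taken up to renaming of bound variables, and $=$ denotes their identity. Reduction is always $\beta$-reduction, and $[P]$ is the conversion class of $P$. We use the Church--Rosser theorem freely. A \emph{closed substitution} $\theta$ is a finite map from variables to closed terms. Bound variables are always chosen outside the domain of the substitutions at hand.

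A \textbf{weak head step} has the form
\[
(\lam x.P)A\,B_1\dots B_k\ \wred\ P\subs xA\,B_1\dots B_k\qquad(k\ge0).
\]
The contraction of any other redex occurrence is an \textbf{internal step}, written $\ired$. The relation $\wred$ is deterministic. The \textbf{run} of $P$ is the maximal $\wred$-sequence from $P$. A finite run ends in an abstraction or in a term $xS_1\dots S_r$ with $r\ge0$.

\begin{fact}\label{fact:lift}
If $P\wred P'$, then $PA\wred P'A$ and $P\theta\wred P'\theta$.
\end{fact}

In a standard reduction the weak head steps come first. The standardization theorem \cite[Thm.~11.4.7]{Bar} (see also \cite{Plotkin}) therefore gives the following.

\begin{fact}[Weak head factorization]\label{fact:factor}
If $P\reds P'$, then $P\wred^*\cdot\ired^*P'$.
\end{fact}

\begin{lemma}[Shapes]\label{lem:shape}\leavevmode
\begin{enumerate}
\item If $P\reds A'B'$, then $P\wred^*AB$ with $A\reds A'$ and $B\reds B'$.
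\item If $P\reds\lam y.T'$, then $P\wred^*\lam y.T$ with $T\reds T'$.
\item If $P\reds xS'_1\dots S'_r$, then $P\wred^*xS_1\dots S_r$ with $S_j\reds S_j'$ for all $j$.
\end{enumerate}
In particular, a term that has a normal form has a finite run.
\end{lemma}
\begin{proof}
An internal step never contracts a redex at the root. It keeps the outermost constructor and takes place in an immediate subterm. So Fact~\ref{fact:factor} gives points 1 and 2, and point 3 for $r=0$. Point 3 then follows by induction on $r$, using point 1 and Fact~\ref{fact:lift}.
\end{proof}

\subsection{Observations and asymptotic completeness}

We recall the setting of \cite{FG}, which refines that of Ariola and Blom \cite{AB}. A \emph{quantitative abstract rewriting system} (QARS) is a set $\mathcal A$ with a relation $\to$ and a map $\obs$ from $\mathcal A$ to an $\omega$-complete partial order, such that $a\to b$ implies $\obs(a)\le\obs(b)$. The \emph{limit} of a finite or infinite sequence $a_0\to a_1\to\cdots$ is $\sup_n\obs(a_n)$. A subrelation of $\to^+$ is \emph{asymptotically complete} if, for every $a$, each limit of a $\to$-sequence from $a$ is below the limit of some sequence of the subrelation from $a$.

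\begin{theorem}[Faggian and Guerrieri {\cite[Sect.~3]{FG}}]\label{thm:FG}
Consider a QARS with ${\to}={\ered}\cup{\ired}$.
\begin{enumerate}
\item Assume that $a\to^*b$ implies $a\ered^*\cdot\ired^*b$ (factorization), and that $a\ired b$ implies $\obs(a)=\obs(b)$ (neutrality). Then $\ered$ is asymptotically complete.
\item If a subrelation of $\to^+$ is asymptotically complete, and its maximal sequences from $a$ all have the same limit, then this is the greatest limit of a $\to$-sequence from $a$.
\end{enumerate}
\end{theorem}

\section{Sealing a Term}\label{sec:seal}

From now on we fix a closed term $M$, and we put $W=\lam z.M$. We build a redex which evaluates to $W$, but only after it has run through a frozen copy of $W$.

\paragraph{Freezing.}
Let $l$ be a fresh variable. The frozen form of a term is given by
\[
\frz y=y,\qquad \frz{P_1P_2}=\frz{P_1}\,\frz{P_2},\qquad \frz{\lam y.P}=l\,(\lam y.\frz P).
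\]
A frozen term is never an abstraction, so it contains no redex. We use it in two ways. Substituting $\cI$ for $l$ \emph{decodes} it: $\frz P\subs l\cI\reds P$. Substituting $\cJ=\lam g.g\cI$ for $l$, and $\cI$ for the other free variables, \emph{tests} it: the result reduces to $\cI$. Both claims are immediate by induction on $P$.

\begin{definition}[Seal]\label{def:seal}
Let $Q=\lam l.\frz W$ and $\cD=\lam q.\,q\,\cJ\,q\,\cI$. The \emph{seal} of $M$ is $G=\cD Q$.
\end{definition}

The terms $\cD$ and $Q$ are closed normal forms. The seal tests one copy of $Q$ and then decodes the other:
\begin{equation}\label{eq:open}
G\ \wred\ Q\,\cJ\,Q\,\cI\ \reds\ \cI\,Q\,\cI\ \to\ Q\,\cI\ \reds\ W.
\end{equation}
In particular, $GZ\reds M$ for every $Z$.

\paragraph{Masks.}
We need to know what happens when parts of $G$ are hidden behind variables. Fix a closed substitution $\theta$. A term is \textbf{blocked} if it has the form $xT_1\dots T_r$, with $x\in\mathrm{dom}(\theta)$ and $r\ge0$. Reducts of a blocked term are blocked.

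\begin{definition}[Mask]
Let $P$ have no free variable in $\mathrm{dom}(\theta)$. A \emph{mask} of $P$ is obtained from $P$ by replacing zero or more disjoint subterm occurrences with blocked terms, which may mention the variables bound above them. A mask of $P$ is \emph{proper} if it differs from $P$.
\end{definition}

The next two lemmas are proved in Appendix~\ref{app:masks}.

\begin{lemma}[Reduction to a mask]\label{lem:tomask}
Let $P$ be a normal form with no free variable in $\mathrm{dom}(\theta)$. If $T\theta\reds P$, then $T$ reduces to a mask of $P$.
\end{lemma}

\begin{lemma}[All or nothing]\label{lem:dichotomy}
Every mask of $G$ reduces to $W$ or to a blocked term.
\end{lemma}

They give the one property of the seal that we need. An open term which evaluates the seal without consulting its free variables has to produce all of $M$.

\begin{proposition}[Rigidity]\label{prop:rigid}
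Let $\theta$ be a closed substitution. If $R\theta\reds G$ and the run of $R$ ends in an abstraction, then $R\reds W$.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:lift}, applying $\theta$ to the run of $R$ gives a $\wred$-sequence. It ends in an abstraction, so it is the whole run of $R\theta$. By Lemma~\ref{lem:shape}.1, the run of $R\theta$ contains a term $AB$ with $A\reds\cD$ and $B\reds Q$. Hence $AB=R^*\theta$ for some $R^*$ in the run of $R$.

The term $R^*$ is not an abstraction, since $R^*\theta$ is an application. It is not a variable, since the run of $R$ would stop there. So $R^*=R_1R_2$, with $R_1\theta\reds\cD$ and $R_2\theta\reds Q$. By Lemma~\ref{lem:tomask}, $R^*$ reduces to a mask of $G$. By Lemma~\ref{lem:dichotomy}, $R$ then reduces to $W$ or to a blocked term. The second case is impossible, because a blocked term and an abstraction have no common reduct.
\end{proof}

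\section{Asymptotic Normalization for Sealed Arguments}\label{sec:output}

We now record the arguments to which the seal is applied during a computation.

\paragraph{A calculus with output.}
For a closed term $P$, we define two sets, each containing at most one conversion class:
\[
\last(P)=\begin{cases}\{[L]\}&\text{if }P=AL,\\ \emptyset&\text{otherwise,}\end{cases}
\qquad
\out(P)=\begin{cases}\{[L]\}&\text{if }P=AL\text{ and }A\reds G,\\ \emptyset&\text{otherwise.}\end{cases}
\]
A \emph{configuration} $\conf HP$ consists of a finite set $H$ of conversion classes and a closed term $P$. The steps ${\to}={\ered}\cup{\ired}$ on configurations are
\[
\begin{array}{lll}
\conf HP\ered\conf{H\cup\out(P)}P&&\text{(output)},\\[2pt]
\conf HP\ered\conf H{P'}&\text{if }P\wred P'&\text{(weak head)},\\[2pt]
\conf HP\ired\conf H{P'}&\text{if }P\ired P'&\text{(internal)}.
\end{array}
\]
With $\obs\conf HP=H$, and with sets of classes ordered by inclusion, this is a QARS. We do not need $\out$ to be computable.

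\paragraph{Asymptotic completeness.}
The definition of $\out$ asks for $A\reds G$ rather than $A=G$. This is what allows internal steps to be postponed after an output.

\begin{lemma}[Factorization and neutrality]\label{lem:fn}
On configurations, $a\to^*b$ implies $a\ered^*\cdot\ired^*b$, and $a\ired b$ implies $\obs(a)=\obs(b)$. Hence $\ered$ is asymptotically complete.
\end{lemma}
\begin{proof}
Neutrality holds by definition. For factorization we use induction on the length of the sequence. It suffices to rearrange a sequence $\conf HP\ired^*\conf H{P'}\ered b$. If the last step is a weak head step, we apply Fact~\ref{fact:factor}. If it is an output with $\out(P')=\emptyset$, we drop it. Otherwise it is an output and $P'=A'L'$ with $A'\reds G$. Since $P\ired^*P'$, we have $P=AL$ with $A\reds A'$ and $L\reds L'$. Thus $\out(P)=\out(P')$, and the output can be performed first. The last claim is Thm.~\ref{thm:FG}.1.
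\end{proof}

\paragraph{The greatest limit.}
An $\ered$-sequence may skip outputs, so we force them. Let $\conf HP\full\conf{H\cup\out(P)}{P'}$, where $P'$ is the weak head reduct of $P$ if there is one, and $P'=P$ otherwise. This relation is deterministic. An $\ered$-sequence from $\conf HP$ visits only terms in the run of $P$, and the $\full$-sequence collects the outputs of all those terms. So $\full$ is asymptotically complete as well, and Thm.~\ref{thm:FG}.2 gives the following.

\begin{proposition}[Asymptotic normalization]\label{prop:limit}
For every closed $P$, the sequences from $\conf\emptyset P$ have a greatest limit, namely
\[
\sem P=\bigcup\,\{\out(P')\mid P'\text{ occurs in the run of }P\}.
\]
In particular, $P\reds GZ$ implies $[Z]\in\sem P$.
\end{proposition}

\section{Finite Limits and Hyper-Recurrence}\label{sec:finite}

\subsection{Comparing two runs}\label{sec:compare}

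In this subsection we assume that \emph{$M$ has no normal form}. We compare two terms which are assembled in the same way from pieces of code. In the second term the pieces are normal, while in the first they only have a normal form.

\begin{definition}[Shadowing]
The relation $\sh$ is the least relation on closed terms such that $S\theta\sh S'\theta'$ whenever
\begin{itemize}
\item $S\reds S'$ and $S'$ is normal;
\item $\theta$ and $\theta'$ are closed substitutions with the same domain, which contains the free variables of $S$, and $\theta(x)\sh\theta'(x)$ for every $x$ in that domain.
\end{itemize}
If moreover $S=\lam y.T$, and hence $S'=\lam y.T'$, we say that $S\theta$ and $S'\theta'$ are \emph{matching abstractions}. A pair $(P,P')$ is \emph{synchronized} if
\[
P=FA_1\dots A_k\quad\text{and}\quad P'=F'A'_1\dots A'_k\qquad(k\ge0),
\]
where $F$ and $F'$ are matching abstractions and $A_j\sh A_j'$ for all $j$.
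\end{definition}

Taking the empty substitutions, we see that $P\sh P'$ whenever $P'$ is the normal form of a closed term $P$. Taking $S=S'=x_1x_2$, we see that $\sh$ is closed under application. By induction, $P\sh P'$ implies $P\reds P'$.

\begin{lemma}[Common steps]\label{lem:step}
If $(P,P')$ is synchronized and $P'\wred P_1'$, then $P\wred P_1$ for some $P_1\sh P_1'$.
\end{lemma}
\begin{proof}
We use the notation of the definition. Since $P'$ is not an abstraction, $k\ge1$. Extend $\theta$ by $y\mapsto A_1$ and $\theta'$ by $y\mapsto A'_1$, obtaining $\theta_1$ and $\theta_1'$. Then $T\theta_1\sh T'\theta_1'$. The two weak head reducts are $(T\theta_1)A_2\dots A_k$ and $(T'\theta'_1)A'_2\dots A'_k$, and $\sh$ is closed under application.
\end{proof}

Between two common steps, the first term has to evaluate code which is already normal in the second. We have no bound on the number of these extra steps. The next lemma shows that they contribute no output of their own.

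\begin{lemma}[Neutrality of the extra steps]\label{lem:catch}
If $P\sh P'$, there is a sequence $P\wred^*P^*$ such that
\begin{enumerate}
\item $(P^*,P')$ is synchronized;
\item $\out(N)\subseteq\last(P')$ for every term $N$ of the sequence, including $P$ and $P^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the derivation of $P=S\theta\sh S'\theta'=P'$. By Lemma~\ref{lem:shape}, the run of $S$ ends in a term $S_0$ of the same shape as $S'$. Our sequence begins with the instance $S\theta\wred^*S_0\theta$ of this run. We first continue it from $S_0\theta$, and check point 2 from that term onwards.
\begin{itemize}
\item \emph{Case $S_0=\lam y.T$ and $S'=\lam y.T'$, with $T\reds T'$.} Take $P^*=S_0\theta$. Then $P^*$ and $P'$ are matching abstractions, and $\out(P^*)=\emptyset$.
\item \emph{Case $S_0=xS_1\dots S_r$ and $S'=xS'_1\dots S'_r$, with $S_j\reds S'_j$.} The induction hypothesis for $\theta(x)\sh\theta'(x)$ gives a sequence $\theta(x)\wred^*B$ with $(B,\theta'(x))$ synchronized. By Fact~\ref{fact:lift},
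\[
S_0\theta=\theta(x)\,(S_1\theta)\dots(S_r\theta)\ \wred^*\ B\,(S_1\theta)\dots(S_r\theta).
\]
Let $P^*$ be the last term. Since $S_j\theta\sh S_j'\theta'$ for all $j$, the pair $(P^*,P')$ is synchronized. If $r=0$, then $P'=\theta'(x)$, and point 2 for this part is the induction hypothesis. If $r\ge1$, every term of this part has last argument $S_r\theta$, which reduces to the last argument $S'_r\theta'$ of $P'$.
\end{itemize}

It remains to check point 2 for $N=R\theta$, where $R$ occurs before $S_0$ in the run of $S$. As $R$ has a weak head redex, it is an application $R_1R_2$. Assume $\out(N)\neq\emptyset$, so that $R_1\theta\reds G$ and $\out(N)=\{[R_2\theta]\}$. The run of $R$ is finite, hence so is that of $R_1$, by Fact~\ref{fact:lift}.

Suppose that the run of $R_1$ ends in an abstraction. Then $R_1\reds W$ by Prop.~\ref{prop:rigid}, and so
\[
S\reds R_1R_2\reds WR_2\to M.
\]
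This is impossible, since $S$ has a normal form and $M$ has none.

Therefore the run of $R_1$ ends in a term $R_1'$ headed by a variable, and the run of $R$ ends in $S_0=R_1'R_2$. So we are in the second case above, with $r\ge1$ and $R_2=S_r$. We conclude that $\out(N)=\{[S_r\theta]\}=\last(P')$.
\end{proof}

We can now compare a run with its own beginning, as many times as we like.

\begin{proposition}[Finite limit]\label{prop:finite}
Assume that $M$ has no normal form, and that $M\reds GZ_0$ for some closed normal form $Z_0$. Then $\sem{GZ_0}$ is finite.
\end{proposition}
\begin{proof}
Call \emph{restart} a closed term $A_0A_1A_2$ such that $A_0\reds\cD$, $A_1\reds Q$ and $A_2\reds Z_0$. Let $N_0\wred N_1\wred\cdots$ be the run of $N_0=GZ_0=\cD QZ_0$. Since $\cD$, $Q$ and $Z_0$ are closed normal forms, every restart $P$ satisfies $P\sh N_0$.

\emph{A first return.} By \eqref{eq:open} and the assumption, $N_1\reds M\reds\cD QZ_0$. We apply Lemma~\ref{lem:shape}.1 to $N_1$, then Lemma~\ref{lem:shape}.1 to the function part of the result, and then Lemma~\ref{lem:shape}.2 to the function part of the latter result. By Fact~\ref{fact:lift}, the three sequences combine into a part of the run of $N_1$. So there is $p\ge1$ such that $N_p=B_0B_1B_2$ is a restart and $B_0$ is an abstraction. Let
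\[
\mathcal F=\last(N_0)\cup\dots\cup\last(N_p).
\]
This set has at most $p+1$ elements.

\emph{From one restart to the next.} Let $P_0$ be any restart, so that $P_0\sh N_0$. Using Lemmas~\ref{lem:catch} and~\ref{lem:step} in turn, we obtain a sequence
\begin{equation}\label{eq:epoch}
P_0\wred^*P_0^*\wred P_1\wred^*P_1^*\wred\cdots\wred P_p\wred^*P_p^*
\end{equation}
in which $P_j\sh N_j$ and $(P_j^*,N_j)$ is synchronized, for each $j\le p$. The outputs of the terms from $P_j$ to $P_j^*$ are included in $\last(N_j)$. So all the outputs along \eqref{eq:epoch} are included in $\mathcal F$.

A term can be written in at most one way as an abstraction applied to a list of arguments. Since $(P_p^*,B_0B_1B_2)$ is synchronized and $B_0$ is an abstraction, we get $P_p^*=A_0A_1A_2$ with $A_j\reds B_j$ for $j=0,1,2$. Hence $P_p^*$ is again a restart.

\emph{Conclusion.} The term $N_0$ is a restart, the sequence \eqref{eq:epoch} has at least one step, and $\wred$ is deterministic. So the whole run of $N_0$ is a concatenation of sequences of the form \eqref{eq:epoch}. By Prop.~\ref{prop:limit}, $\sem{N_0}\subseteq\mathcal F$.
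\end{proof}

\subsection{Expansions which are not reducts}

We drop the assumption that $M$ has no normal form.

\begin{theorem}[Main]\label{thm:main}
Let $M$ be a closed $\lam$-term and let $G$ be its seal. Then:
\begin{enumerate}
\item $GZ\reds M$ for every term $Z$;
\item $M\reds GZ$ for only finitely many closed normal forms $Z$.
\end{enumerate}
Hence there is a closed term $N$ such that $N\reds M$ and $M\not\reds N$. In particular, no closed $\lam$-term is hyper-recurrent.
\end{theorem}
\begin{proof}
Point 1 follows from \eqref{eq:open}. For point 2, let $\mathcal Z$ be the set of closed normal forms $Z$ such that $M\reds GZ$. Distinct normal forms have distinct classes, so it suffices to find a finite set which contains $[Z]$ for all $Z\in\mathcal Z$. We may assume that $\mathcal Z$ has an element $Z_0$.
\begin{itemize}
\item If $M$ has a normal form, its run is finite. By Prop.~\ref{prop:limit}, $\sem M$ is such a set.
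\item If $M$ has no normal form, then $\sem{GZ_0}$ is finite by Prop.~\ref{prop:finite}. For every $Z\in\mathcal Z$ we have $GZ_0\reds M\reds GZ$, so $[Z]\in\sem{GZ_0}$ by Prop.~\ref{prop:limit}.
\end{itemize}
There are infinitely many closed normal forms, so we can choose one, $Z$, outside $\mathcal Z$ and take $N=GZ$. This term is convertible to $M$ and is not recurrent.
\end{proof}

\begin{corollary}[No finite generation]\label{cor:generate}
Let $M$ be closed. There is no finite set of closed terms whose reducts include all the closed terms convertible to $M$.
\end{corollary}
\begin{proof}
Suppose that $M_1,\dots,M_k$ form such a set. We may discard the terms which are not convertible to $M$. Since $\reds$ is a preorder, there is $i$ such that $M_j\reds M_i$ implies $M_i\reds M_j$, for all $j$. By Thm.~\ref{thm:main}, there is a closed $N$ with $N\reds M_i$ and $M_i\not\reds N$. By assumption $M_j\reds N$ for some $j$. Then $M_j\reds M_i$, so $M_i\reds M_j\reds N$, a contradiction.
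\end{proof}

\begin{remark}
The examples of Sect.~\ref{sec:examples} show that the form of Thm.~\ref{thm:main} is hard to improve. By Example~\ref{ex:diag}, the finite set in point 2 can be nonempty, and no algorithm finds, from $M$, a closed normal form outside it. By Example~\ref{ex:generator}, point 2 becomes false if $G$ is replaced with the convertible term $\cK M$.
\end{remark}

\section{Conclusions}

We have shown that $\beta$-reduction differs from $\beta$-conversion on the closed terms of every conversion class. The proof turns a question of reachability into a question about the limit of one strategy, and then bounds that limit. Neutrality is used at both stages: first for the internal steps, and then for the weak head steps that evaluate normalizable code.

Our result concerns $\beta$-reduction only. The proof uses the fact that the run of a sealed term reaches an abstraction only after the test, and $\eta$-expansion destroys this property. We leave the question for $\beta\eta$-reduction open.

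\paragraph{Related work.}
The closest result is Statman's theorem for combinatory logic \cite{Statman91}. Our proof does not rely on it. Recurrent terms and the structure of reduction graphs are studied by Venturini Zilli \cite{VZ}, and cycles in combinatory logic by Klop \cite{Klop}.

Statman has also asked whether there are \emph{uniform universal generators}, that is, terms which generate every closed term inside one fixed non-trivial context \cite{TLCA}. Example~\ref{ex:generator} gives such a term for a context in which the hole occurs but can be erased. We make no claim about contexts that cannot erase their hole.

Sect.~\ref{sec:output} is an instance of the method of Faggian and Guerrieri \cite{FG}, and is modelled on their treatment of calculi with output. It could be unfolded into a direct appeal to standardization. Their paper does not consider recurrence. The new ingredients here are the observation given by the seal, Lemma~\ref{lem:catch}, and the finiteness argument.

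Three of our devices adapt known ones. Freezing is a reduced form of the higher-order encoding used by Mogensen for self-interpretation \cite{Mogensen}. Masks play the role of Wadsworth's approximants \cite{Wadsworth}, with blocked terms in place of the undefined term. The relation $\sh$ compares closures of the kind used by Krivine's machine \cite{Krivine}.

\appendix
\section*{APPENDIX}

\section{Proofs of Sect.~\ref{sec:seal}: properties of masks}\label{app:masks}

Let $X=\mathrm{dom}(\theta)$.

\begin{proof}[Proof of Lemma~\ref{lem:tomask}]
By induction on $P$. The run of $T\theta$ is finite by Lemma~\ref{lem:shape}, so the run of $T$ is finite by Fact~\ref{fact:lift}. Let $T_0$ be its last term. Since $P$ is the normal form of $T\theta$, we have $T_0\theta\reds P$. There are three cases.
\begin{itemize}
\item $T_0$ is blocked. Then it is a mask of $P$.
\item $T_0=\lam y.T_1$. Then $P=\lam y.P_1$ with $T_1\theta\reds P_1$.
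\item $T_0=yT_1\dots T_r$ with $y\notin X$ and $r\geq 0$. Then $P=yP_1\dots P_r$ with $T_j\theta\reds P_j$ for all $j$.
\end{itemize}
In the last two cases, each $T_j$ reduces to a mask of $P_j$ by the induction hypothesis. So $T_0$ reduces to a mask of $P$.
\end{proof}

\paragraph{Elementary properties.}
We use the following facts.
\begin{enumerate}
\item[(a)] A blocked term remains blocked when it is applied to arguments, and under substitution for variables outside $X$. Hence the masks of a closed term are stable under such substitutions.
\item[(b)] A proper mask of $\cI$ is blocked, or is $\lam x.B$ with $B$ blocked. Applied to any term, it reduces to a blocked term.
\item[(c)] A mask $J'$ of $\cJ$ is blocked, or is $\lam g.B$ with $B$ blocked, or is $\lam g.gV$ with $V$ a mask of $\cI$. So for any $T$, the term $J'T$ reduces to a blocked term or to $TV'$, where $V'$ is a mask of $\cI$.
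\end{enumerate}

The test detects any hidden part of a frozen term, even when the testing terms are themselves masked.

\begin{lemma}[Test]\label{lem:test}
Let $A$ be a mask of $\frz P$. Let $\sigma$ be a substitution, not necessarily closed and with domain disjoint from $X$, which maps $l$ to a mask of $\cJ$ and each free variable of $P$ to a mask of $\cI$. Then $A\sigma$ reduces to a mask of $\cI$, which is proper if $A$ is proper.
\end{lemma}
\begin{proof}
By induction on $P$. A blocked term is a proper mask of $\cI$, so we are done whenever we reach one. In particular, by (a) we may assume that $A$ is not blocked.
\begin{itemize}
\item \emph{Case $P=y$.} Then $A=y$ is not proper, and $A\sigma$ is a mask of $\cI$.
\item \emph{Case $P=P_1P_2$.} Then $A=A_1A_2$, where $A_j$ is a mask of $\frz{P_j}$. The induction hypothesis gives $A\sigma\reds V_1V_2$, where $V_j$ is a mask of $\cI$ which is proper if $A_j$ is. If $V_1$ is proper, we reach a blocked term by (b). Otherwise $V_1=\cI$ and $A_1$ is not proper. Then $A\sigma\reds V_2$, and if $A$ is proper, so are $A_2$ and $V_2$.
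\item \emph{Case $P=\lam y.P_1$.} Since $A$ is not blocked, $A=lA'$ where $A'$ is a mask of $\lam y.\frz{P_1}$. By (c), $A\sigma$ reduces to a blocked term or to $(A'\sigma)V$, with $V$ a mask of $\cI$. If $A'$ is blocked, so is the latter term. Otherwise $A'=\lam y.A_1$, where $A_1$ is a mask of $\frz{P_1}$ which is proper if $A$ is. Then $(A'\sigma)V\to A_1\sigma_1$, where $\sigma_1$ extends $\sigma$ by $y\mapsto V$. We conclude by the induction hypothesis.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Let $G'$ be a mask of $G=(\lam q.\,q\,\cJ\,q\,\cI)Q$ which does not reduce to a blocked term. We show that $G'\reds W$.

Since $G'$ is not blocked, $G'=(\lam q.B)Q'$, where $B$ is a mask of $q\,\cJ\,q\,\cI$ and $Q'$ is a mask of $Q$. By (a), $B$ is not blocked either, so it consists of the variable $q$ applied to masks of $\cJ$, $q$ and $\cI$. Therefore
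\[
G'\to Q'\,J'\,Q''\,I',
\]
where $J'$ and $I'$ are masks of $\cJ$ and $\cI$, and $Q''$ is either $Q'$ or a blocked term.

The term $Q'$ is not blocked, so $Q'=\lam l.A$ with $A$ a mask of $\frz W$. By Lemma~\ref{lem:test}, $Q'J'$ reduces to a mask $V$ of $\cI$, which is proper if $A$ is. Since $G'\reds V\,Q''\,I'$, (b) shows that $V$ is not proper. Hence $V=\cI$ and $Q'=Q$, and $G'\reds Q''I'$.

It follows that $Q''$ is not blocked, so $Q''=Q$. Then
\[
G'\reds Q\,I'\to\frz W\subs l{I'}=I'\,\big(\lam z.\frz M\subs l{I'}\big).
\]
By (b) again, $I'$ is not proper. So $I'=\cI$, and $G'\reds\frz W\subs l\cI\reds W$.
\end{proof}

\section{Details for Sect.~\ref{sec:examples}: the examples}

The proof of Thm.~\ref{thm:main} does not depend on this section. Let $\num n$ be the $n$-th numeral, a closed normal form, and let $\mathbf{succ}$ define the successor. Let $\#P$ be the code of $P$. We use the $\lam$-definability of computable functions, Turing's combinator $\Theta$, which satisfies $\Theta F\reds F(\Theta F)$, and a closed enumerator $\cE$ such that $\cE\,\num{\#P}\reds P$ for every closed $P$ \cite[Ch.~6 and Sect.~8.1]{Bar}.

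\paragraph{Example~\ref{ex:diag}.}
Let the closed term $F$ define a total computable function which maps $\#P$ to $\#f(P\,\num{\#P})$ for every closed $P$. Put $A=\lam x.\cE(Fx)$ and $M=A\,\num{\#A}$. Then
\[
M\to\cE\,(F\,\num{\#A})\reds\cE\,\num{\#f(M)}\reds f(M).
\]

\paragraph{Example~\ref{ex:generator}.}
Define
\begin{gather*}
B_0=\lam ny.y,\qquad T=\lam bny.\,\cK\,\big(b\,(\mathbf{succ}\,n)\,y\big)\,(\cE n),\qquad B_{i+1}=TB_i,\\
Y=\Theta\,\big(\lam wb.\,b\,\num0\,(w\,(Tb))\big),\qquad U=YB_0.
\end{gather*}
We have $TB_0\reds B_0$. Hence $B_i\reds B_0$ and $YB_i\reds U$ for all $i$. Moreover,
\[
YB_i\reds B_i\,\num0\,(YB_{i+1})\reds B_0\,\num0\,(YB_{i+1})\reds YB_{i+1},
\]
so $U\reds YB_i$ for all $i$. Finally, for all $j$ and $m$,
\[
B_{j+1}\,\num m\,U\reds\cK\,(B_j\,\num{m+1}\,U)\,(\cE\,\num m)\reds B_j\,\num{m+1}\,U.
\]
Given a closed term $P$, let $i=\#P$. Combining these reductions, we obtain
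\[
U\reds YB_{i+1}\reds B_{i+1}\,\num0\,(YB_{i+2})\reds B_{i+1}\,\num0\,U\reds B_1\,\num i\,U\reds\cK\,U\,(\cE\,\num i)\reds\cK UP.
\]

\end{document}
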